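\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\by}[1]{\stackrel{#1}{\longrightarrow}}

\begin{document}

\title{A short construction of Anick's fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray and Theriault proved that Anick's fibration
$S^{2n-1}\to T\to\Omega S^{2n+1}$ exists as an $H$-fibration at every odd
prime, and they constructed the associated co-$H$ space and $EHP$ sequences.
We give a shorter proof of their theorem. The secondary Hopf invariant is
defined directly over the James filtration, and the multiplication on $T$
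follows from a single obstruction argument. The splitting of $\Sigma T$ is
deduced afterwards. The argument uses neither Samelson products nor the
exponent theorems for Moore spaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Localize at an odd prime $p$. The exponent theorem of Cohen, Moore and
Neisendorfer \cite{CMN1,CMN2,N1} comes from factoring the $p^r$-power map on
$\Omega^2S^{2n+1}$ as $E^2\circ\pi_n$, where
$E^2\colon S^{2n-1}\to\Omega^2S^{2n+1}$ is the double suspension. They asked
in~\cite{CMN3} whether $\pi_n$ can be taken to be the connecting map of a
fibration sequence
\begin{equation}
  \label{eqA}\tag{A}
  \Omega^2S^{2n+1}\by{\pi_n}S^{2n-1}\lra T\lra\Omega S^{2n+1}.
\end{equation}
For $p\geq5$, Anick~\cite{A} showed that it can, and Anick and Gray~\cite{AG}
made $T$ an $H$-space by exhibiting it as a retract of the loops on a co-$H$
space $G$.

The space $T$ also belongs to Gray's program~\cite{G2} of filtering the Moore
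spectrum by $EHP$ sequences. There it alternates with $S^{2n+1}\{p^r\}$, the
fiber of the degree $p^r$ map on $S^{2n+1}$. The Hopf invariants take values
in the classifying space $BW_n$ of the fiber $W_n$ of $E^2$. Gray and
Theriault \cite{GT1,GT2} constructed these sequences, and in doing so
simplified the results of \cite{A,AG} and extended them to $p=3$. Our aim is
a simpler proof of their main theorem, which is the following.

\begin{theorem}
\label{main}
Let $p\geq3$, $r\geq1$ and $n\geq1$. There are spaces $T$ and $G$ with the
following properties.
\begin{enumerate}
\item[(a)] There is an $H$-fibration sequence \eqref{eqA} for which
  $E^2\circ\pi_n$ is homotopic to the $p^r$-power map.
\item[(b)] There is a fibration sequence $\Omega G\by{h}T\lra R\lra G$ and a
  map $g\colon T\to\Omega G$ with $hg\simeq1$. Hence
  $\Omega G\simeq T\times\Omega R$. The space $R$ is a wedge of mod-$p^s$
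  Moore spaces with $s\geq r$.
\item[(c)] The adjoint $\tilde g\colon\Sigma T\to G$ of $g$ has a right
  homotopy inverse $f$, and $\Sigma T\simeq G\vee W$, where $W$ is a wedge of
  mod-$p^s$ Moore spaces with $s\geq r$.
\item[(d)] Put $T_{2n-1}=T$ and $T_{2n}=S^{2n+1}\{p^r\}$. There are fibration
  sequences
  \begin{gather*}
    W_n\by{P}T_{2n-1}\by{E}\Omega T_{2n}\by{H}BW_n,\\
    W_{n+1}\by{P'}T_{2n}\by{E'}\Omega T_{2n+1}\by{H'}BW_{n+1},
  \end{gather*}
  and the spectrum $\{T_i\}$ is equivalent to $S^0\cup_{p^r}e^1$.
\end{enumerate}
\end{theorem}

As in \cite{AG,GT1}, the reduced homology of our space $G$ consists of one
copy of $\Z/p^{r+a}$ in degree $2np^a$ for each $a\geq0$. The uniqueness
theorem \cite[4.9]{GT1}, which we do not need, identifies our $T$ with the
spaces constructed earlier.

In \cite{GT1}, the map $H$ is obtained by extending Gray's map
$\nu\colon\Omega^2S^{2n+1}\to BW_n$ over the fiber of the inclusion of the
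bottom Moore space in $S^{2n+1}\{p^r\}$. This uses relative Samelson
products. The multiplication on $T$, the space $G$, the wedge decompositions
and a further extension of $\nu$ are then built simultaneously, by an
induction with fourteen steps that calls on the exponent theorems for Moore
spaces. One of those steps was repaired in~\cite{GT2}, and Gray's
memoir~\cite{G4} builds on the same induction.

We treat these problems one at a time. Let $A=S^{2n-1}\cup_{p^r}e^{2n}$ be the
bottom Moore space of $\Omega S^{2n+1}\{p^r\}$. First we extend $\nu$ directly
over $\Omega S^{2n+1}\{p^r\}$, in such a way that the extension $H$ is null on
every Cartesian power $A^k$. Next, the spaces $A^k\times A^l$ carry all the
mod-$p$ homology of $T\times T$. A detection lemma (Lemma~\ref{detect}) then
shows that $H$ is null on $T\times T$, so that $T$ is an $H$-space. This
proves (a) and~(d) before $G$ is mentioned. Finally, with the multiplication
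in hand, we split $\Sigma T\wedge T$ by mapping it \emph{to} Moore spaces,
and (b) and~(c) follow formally.

Apart from classical homotopy theory, we quote only the facts about $BW_n$
and $S^{2m+1}\{p^s\}$ listed in Theorem~\ref{input}. None of them depends on
Anick's fibration. As in~\cite{GT1}, the exponent of $W_n$ is among the
inputs, so we do not reprove the theorem of Cohen, Moore and Neisendorfer.

Several ideas are borrowed. From \cite{GT1} come the definition of $T$ as the
fiber of an extension of $\nu$, the use of products to find Moore spaces in
$\Sigma T$, and the use of atomicity to correct $g$. Lemma~\ref{extend} is an
untwisted, one-cell form of the extension theorem of that paper.
Theriault's variant~\cite{T2} of the construction of \eqref{eqA} already
extends a map over a fibration with base $\Omega S^{2n+1}$ with the help of a
map from $\Omega\Sigma A$; it is the closest precedent for Step~1 in the
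proof of Theorem~\ref{Hexists}. Lemma~\ref{detect} is in the spirit of Gray's
congruence relation on homotopy classes~\cite{G4}. The fact that $R$ retracts
off $\Sigma T\wedge T$ is also due to Gray~\cite{G3}; we include a proof.

\section{The extension and detection lemmas}
\label{sec:lemmas}

Homology has coefficients in $\Z_{(p)}$ unless others are shown. We do not
distinguish a CW complex from its localization when it is suspended or is the
source of a map to a $p$-local space. The letters $d$ and $e$ denote powers
of $p$ greater than $1$. We write $L^m$ for the $m$-skeleton of a complex $L$,
except that $A^k$ always means a Cartesian power, and $P^m(d)$ for the
cofiber of the degree $d$ map on $S^{m-1}$. Since $p$ is odd,
\begin{equation}
  \label{smash}
  P^m(d)\wedge P^l(e)\simeq P^{m+l}(d)\vee P^{m+l-1}(d)
\end{equation}
whenever $d\leq e$, $m,l\geq2$ and $m+l\geq5$; see \cite{N3}.

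Let $L$ be connected and $m\geq1$. Call a class $z\in H_m(L;\Z/d)$
\emph{$\Sigma$-spherical} if some map $P^{m+1}(d)\to\Sigma L$ sends the class
of the top cell to the suspension of $z$. If $\Sigma L$ is a wedge of spheres
and Moore spaces, then every class is $\Sigma$-spherical, as one checks on
each summand.

Let $Z$ be a connected $H$-space. By James~\cite{J}, $Z$ is a retract of
$\Omega\Sigma Z$, so the suspension $\pi_m(Z)\to\pi_{m+1}(\Sigma Z)$ is split
injective. Consequently:
\begin{equation}
  \label{principle}
  \text{if $d\cdot\pi_m(Z)=0$, $\beta\in\pi_m(Z)$, and $d$ divides
  $\Sigma\beta$, then $\beta=0$.}
\end{equation}
Both lemmas are applications of this remark. They concern maps out of CW
complexes, so only the weak homotopy type of $Z$ matters.

\begin{lemma}
\label{extend}
Let $Z$ be a connected $H$-space with $d\cdot\pi_*(Z)=0$. Let $L$ be obtained
from a connected complex $L'$ of dimension less than $m$ by attaching one
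$m$-cell, where $m\geq2$. Suppose that some $\Sigma$-spherical class in
$H_m(L;\Z/d)$ has nonzero reduction mod $p$. Then every map
$\phi\colon L'\to Z$ extends over $L$.
\end{lemma}

\begin{proof}
Let $\alpha\in\pi_{m-1}(L')$ be the attaching map. There is a cellular map
$\xi\colon P^{m+1}(d)\to\Sigma L$ whose degree $t$ on the top cell is prime
to $p$. Let $\xi'\colon S^m\to\Sigma L'$ be its restriction. By the relative
Hurewicz theorem, the top cell of $P^{m+1}(d)$ maps to $t$ times the top cell
of $\Sigma L$ in $\pi_{m+1}(\Sigma L,\Sigma L')$. Taking boundaries gives
$t\cdot\Sigma\alpha=d\cdot\xi'$. By \eqref{principle},
$t\cdot\phi\alpha=0$, and so $\phi\alpha=0$.
\end{proof}

\begin{lemma}
\label{detect}
Let $Z$ be a connected $H$-space with $p\cdot\pi_*(Z)=0$, and let
$\phi\colon L\to Z$ be a map from a connected complex. Suppose there are maps
$w_i\colon K_i\to L$ from connected complexes such that
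\begin{enumerate}
\item[(i)] each $\Sigma K_i$ is a wedge of spheres and Moore spaces;
\item[(ii)] the images of the $(w_i)_*$ span $\tilde H_*(L;\Z/p)$;
\item[(iii)] each $\phi w_i$ is null homotopic.
\end{enumerate}
Then $\phi$ is null homotopic on every skeleton of $L$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is null on $L^{m-1}$, where $m\geq1$. Deform it to be
constant there, and let $\bar\phi\colon L^m/L^{m-1}\to Z$ be the induced map.
The values of $\bar\phi$ on the $m$-cells form a cocycle, with class
\[
  o\in H^m(L;\pi_m(Z))=\mathrm{Hom}\bigl(H_m(L;\Z/p),\pi_m(Z)\bigr).
\]
By obstruction theory, $\phi$ is null on $L^m$ if $o=0$. By (ii) it suffices
to show that $o(z)=0$ when $z$ is in the image of some $(w_i)_*$.

By (i), the suspension of $z$ is represented by a map
$\xi\colon P^{m+1}(p)\to\Sigma L$ that factors through $\Sigma w_i$. By (iii),
$\Sigma\phi\circ\xi$ is null. Make $\xi$ cellular. Since $L^m/L^{m-1}$ is a
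wedge of $m$-spheres, there is a homotopy commutative diagram
\[
\xymatrix{
  P^{m+1}(p)\ar[r]^-{\xi}\ar[d]_{\text{pinch}}
    & \Sigma(L^m)\ar[d]\ar[r]^-{\Sigma\phi} & \Sigma Z\ar@{=}[d]\\
  S^{m+1}\ar[r]^-{\Sigma\beta}
    & \Sigma(L^m/L^{m-1})\ar[r]^-{\Sigma\bar\phi} & \Sigma Z
}
\]
for some $\beta\colon S^m\to L^m/L^{m-1}$. The Hurewicz image of $\beta$ is a
cellular chain whose reduction mod $p$ represents $z$, so
$o(z)=\bar\phi\beta$. The top row is null, so $\Sigma(\bar\phi\beta)$ extends
over the cofiber of the pinch map; that is, it is divisible by $p$. Hence
$o(z)=0$ by~\eqref{principle}.
\end{proof}

\section{The construction of the $H$-space $T$}
\label{sec:T}

In this section we prove parts (a) and (d) of Theorem~\ref{main}. We first
record the results that we quote.

\begin{theorem}
\label{input}
Let $p$ be odd and $m,n\geq1$.
\begin{enumerate}
\item[(i)] There is a fibration sequence
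  $W_n\lra S^{2n-1}\by{E^2}\Omega^2S^{2n+1}\by{\nu}BW_n$ in which $BW_n$ is a
  $(2np-3)$-connected homotopy associative $H$-space and $\nu$ is an $H$-map.
\item[(ii)] The $p$-th power map on $W_n=\Omega BW_n$ is null homotopic.
\item[(iii)] The fiber $S^{2m+1}\{d\}$ of the degree $d$ map on $S^{2m+1}$ is
  an $H$-space whose $d$-th power map is null homotopic.\qed
\end{enumerate}
\end{theorem}

Part (i) is due to Gray~\cite{G1}, with the multiplicative properties at
$p=3$ supplied by Theriault~\cite{T1}. Part (ii) comes from
\cite{CMN1,CMN2,N1}, and \cite{T1} proves the stronger statement for $BW_n$
itself. Part (iii) is due to Neisendorfer~\cite{N2}.

Put $q=p^r$. We use a strict model for the fibration
\[
  \Omega^2S^{2n+1}\lra\Omega S^{2n+1}\{q\}\lra\Omega S^{2n+1}.
\]
The middle space is $p$-local whether or not the sphere is, so here the
sphere may be left unlocalized. Represent the right hand map by the
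realization of a surjection of simplicial groups, and pull it back along the
multiplicative equivalence from the James construction $J=J(S^{2n})$. The
result is a homomorphism of topological monoids $Y\to J$ which is a principal
bundle for its kernel $\Gamma$, with
\[
  Y\simeq\Omega S^{2n+1}\{q\}\qquad\text{and}\qquad
  \Gamma\simeq\Omega^2S^{2n+1}
\]
as $H$-spaces. By Theorem~\ref{input}(iii), $Y$ is the loop space of an
$H$-space, so it is homotopy commutative. Let $J_k$ be the $2nk$-skeleton of
$J$, and let $Y_k\subset Y$ be its preimage. Thus $Y_0=\Gamma$.

Let $A=P^{2n}(q)$. The boundary map $\pi_{2n}(J)\to\pi_{2n-1}(\Gamma)$ has
degree $q$, so the pinch map $A\to S^{2n}=J_1$ lifts to a based map
$\iota\colon A\to Y$ whose restriction $S^{2n-1}\to\Gamma$ is $E^2$. Define
\begin{align*}
  \iota_k&\colon A^k\lra Y_k,
    &\iota_k(a_1,\dots,a_k)&=\iota(a_1)\cdots\iota(a_k),\\
  \mu_k&\colon A^k\times\Gamma\lra Y_k,
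    &\mu_k(a,\gamma)&=\iota_k(a)\gamma,
\end{align*}
where $\mu_0$ is the identity of $\Gamma$. By \eqref{smash} and the splitting
of a suspended product, $\Sigma A^k$ and $\Sigma(A^k\times S^{2n-1})$ are
wedges of spheres and Moore spaces.

\begin{theorem}
\label{Hexists}
The map $\nu\colon\Gamma\to BW_n$ has an extension $H\colon Y\to BW_n$ such
that $H\mu_k\simeq\nu\circ\pr_2$ for all $k$. In particular, each $H\iota_k$
is null homotopic.
\end{theorem}

\begin{proof}
For $k\geq1$, let $B_k\subset A^k$ be the complement of the open top cell. It
is the union of the subcomplexes
\[
  K_i=A^{i-1}\times S^{2n-1}\times A^{k-i},\qquad 1\leq i\leq k.
\]
The map $\mu_k$ is a bundle map covering the relative homeomorphism
$(A^k,B_k)\to(J_k,J_{k-1})$. Hence there is a pushout
\[
\xymatrix{
  B_k\times\Gamma\ar[r]\ar[d] & Y_{k-1}\ar[d]\\
  A^k\times\Gamma\ar[r]^-{\mu_k} & Y_k.
}
\]
Let $Z$ be the component of $\nu$ in the space of unbased maps
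$\Gamma\to BW_n$. Translation makes $Z$ equivalent to the component of the
constant map. That component is an $H$-space, and its homotopy groups
$[\Gamma_+,\Omega^{m-1}W_n]$, $m\geq1$, are annihilated by $p$, by
Theorem~\ref{input}(ii).

Suppose that $H_{k-1}\colon Y_{k-1}\to BW_n$ extends $\nu$, and let
$\phi\colon B_k\to Z$ be the adjoint of
$H_{k-1}\circ\mu_k|_{B_k\times\Gamma}$. By the pushout, extensions of
$H_{k-1}$ over $Y_k$ correspond to extensions of $\phi$ over $A^k$.

\smallskip
\noindent\textbf{Step 1:} \emph{Every such $H_{k-1}$ extends over $Y$.}
The top cell of $A^k$ is a mod-$p$ cycle, and its class is
$\Sigma$-spherical. By Lemma~\ref{extend}, $\phi$ extends over $A^k$, so
$H_{k-1}$ extends over $Y_k$. Repeat this for $Y_{k+1},Y_{k+2},\dots$ and
take the union.

\smallskip
\noindent\textbf{Step 2:} \emph{If $H_{k-1}\mu_{k-1}\simeq\nu\circ\pr_2$,
then $\phi$ is null homotopic.}
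Write a point of $K_i$ as $(a,s)$, where $s\in S^{2n-1}$ is the $i$-th
coordinate and $a\in A^{k-1}$ lists the others. As $Y$ is homotopy
commutative, the restriction of $\mu_k$ to $K_i\times\Gamma$ is homotopic in
$Y$ to
\[
  (a,s,\gamma)\longmapsto\mu_{k-1}\bigl(a,E^2(s)\gamma\bigr).
\]
By Step 1 we may apply an extension of $H_{k-1}$ to this homotopy. It follows
that the adjoint of $\phi|_{K_i}$ is homotopic to
$(a,s,\gamma)\mapsto\nu(E^2(s)\gamma)$. This is homotopic to
$(a,s,\gamma)\mapsto\nu(\gamma)$, because $\nu$ is an $H$-map and $\nu E^2$
is null. Thus $\phi$ is null on each $K_i$. Every cell of $B_k$ lies in some
$K_i$ and the cellular differentials vanish mod $p$, so the $K_i$ carry all of
$\tilde H_*(B_k;\Z/p)$. By Lemma~\ref{detect}, $\phi$ is null.

\smallskip
Now start with $H_0=\nu$. Given $H_{k-1}$ as in Step 2, the homotopy
extension property extends $\phi$ to a null homotopic map $A^k\to Z$. The
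corresponding extension $H_k$ of $H_{k-1}$ satisfies
$H_k\mu_k\simeq\nu\circ\pr_2$. Let $H$ be the union of the $H_k$.
\end{proof}

Define $E\colon T\to Y$ to be the homotopy fiber of $H$. The fiber of the
composite $T\to Y\to J$ is the fiber of $H|_\Gamma=\nu$. We therefore have a
map of fibration sequences
\begin{equation}
\label{dgrmB}\tag{B}
\vcenter{\xymatrix{
  \Omega^2S^{2n+1}\ar[r]^-{\pi_n}\ar@{=}[d]
    & S^{2n-1}\ar[r]\ar[d]^{E^2} & T\ar[r]\ar[d]^{E}
    & \Omega S^{2n+1}\ar@{=}[d]\\
  \Omega^2S^{2n+1}\ar[r]^-{q} & \Omega^2S^{2n+1}\ar[r]
    & \Omega S^{2n+1}\{q\}\ar[r] & \Omega S^{2n+1},
}}
\end{equation}
which defines $\pi_n$. The map labelled $q$ is the double looping of the
degree $q$ map. It is homotopic to the $q$-th power map, since the localized
sphere $S^{2n+1}$ is an $H$-space.

Let $d_k$ be the largest power of $p$ dividing $qk$. Let
$x_k\in H^{2nk}(J)$ be the divided power generators, so that
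$x_ix_j=\binom{i+j}{i}x_{i+j}$. We use the same names for their images in the
mod-$p$ cohomology of $Y$ and $T$. Let $u\in H_{2n-1}(Y;\Z/p)$ and
$v\in H_{2n}(Y;\Z/p)$ be the images of the two cells of $A$. The bottom cell
generates $\pi_{2n-1}(Y)=\Z/q$, so there is a class $y\in H^{2n-1}(Y;\Z/p)$
with $\langle y,u\rangle=1$.

\begin{proposition}
\label{homology}
The following hold.
\begin{enumerate}
\item[(i)] $H_{2nk-1}(T)\cong\Z/d_k$ for $k\geq1$, and all other reduced
  homology groups of $T$ vanish.
\item[(ii)] $E_*$ identifies $\tilde H_*(T;\Z/p)$ with the subspace having
  basis $\{v^{k-1}u,\,v^k\}_{k\geq1}$. The dual basis is
  $\{x_{k-1}y,\,x_k\}_{k\geq1}$.
\item[(iii)] Each $\iota_k$ lifts to a map $\lambda_k\colon A^k\to T$, and the
  images of the $(\lambda_k)_*$ span $\tilde H_*(T;\Z/p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{dgrmB}, the spherical fibration $T\to\Omega S^{2n+1}$ has Euler
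class $\pm qx_1$. Since $qx_1x_{k-1}=qkx_k$, the Gysin sequence gives (i).
Thus $\tilde H_*(T;\Z/p)$ has dimension one in degrees $2nk-1$ and $2nk$, and
is zero in other degrees.

The lifts $\lambda_k$ exist by Theorem~\ref{Hexists}. Under $\iota_k$, the
class $x_k$ pulls back to the top class of $A^k$. On the subcomplex
$A^{k-1}\times S^{2n-1}$, the class $x_{k-1}$ pulls back to the top class of
the first factor, so $x_{k-1}y$ pulls back to the top class of the product.
Hence
\[
  \langle x_k,v^k\rangle=\langle x_{k-1}y,v^{k-1}u\rangle=1.
\]
So $v^k$ and $v^{k-1}u$ are nonzero and lie in the image of
$E_*(\lambda_k)_*$. Parts (ii) and (iii) follow by counting dimensions.
\end{proof}

\begin{theorem}
\label{TisH}
There is an $H$-space structure on $T$ for which $E$ is an $H$-map.
\end{theorem}

\begin{proof}
Let $\tau\colon T\times T\to Y$ be given by $\tau(t,t')=E(t)E(t')$. Then
\[
  H\tau\circ(\lambda_k\times\lambda_l)\simeq H\iota_{k+l}\simeq\ast.
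\]
By Proposition~\ref{homology}(iii), the maps $\lambda_k\times\lambda_l$
satisfy the hypotheses of Lemma~\ref{detect}, so $H\tau$ is null on every
skeleton. The homotopy groups of $BW_n$ are finite and $T\times T$ has finite
type, so the $\lim^1$ term in the Milnor sequence vanishes. Therefore $H\tau$
is null, and $\tau$ lifts to a map $T\times T\to T$.

On $T\vee T$, this lift and the folding map have homotopic composites with
$E$. So they differ by the principal action of a map $T\vee T\to\Omega BW_n$.
That map extends over $T\times T$, since its target is an $H$-space. Acting
by the extension gives a lift of $\tau$ which restricts to the folding map,
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(a)} and \textup{(d)}]
By Theorem~\ref{TisH}, the map $T\to\Omega S^{2n+1}$ is a composite of
$H$-maps. The fibration sequence it generates therefore consists of
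$H$-spaces and $H$-maps. Together with \eqref{dgrmB} this proves (a).

The first sequence in (d) is the definition of $T$. For the second, use (a)
with $n+1$ in place of $n$ to obtain a fibration
\[
  \Omega T_{2n+1}\by{\kappa}\Omega^2S^{2n+3}\by{\pi_{n+1}}S^{2n+1},
\]
and put $H'=\nu\kappa$. The fiber of $H'$ is the homotopy pullback of $\kappa$
and $E^2$, which is also the fiber of $\pi_{n+1}E^2$. This self-map of
$S^{2n+1}$ has degree $q$ by (a), so its fiber is $T_{2n}$.

Finally, $T_i$ is $(i-1)$-connected, and below degree $2i$ its only reduced
homology is $H_i(T_i)=\Z/q$. For odd $i$ this is
Proposition~\ref{homology}(i), and for even $i$ it follows from the Serre
spectral sequence. By the connectivity in Theorem~\ref{input}(i), the maps
$E$ and $E'$ induce isomorphisms $\pi_i(T_i)\to\pi_{i+1}(T_{i+1})$. Hence the
spectrum $\{T_i\}$ is connective, with homology $\Z/q$ concentrated in degree
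zero. It is therefore $S^0\cup_qe^1$.
\end{proof}

We will also need the fact that $T$ is atomic.

\begin{corollary}
\label{atomic}
A map $\theta\colon T\to T$ which induces an isomorphism on $\pi_{2n-1}$ is a
homotopy equivalence.
\end{corollary}

\begin{proof}
By Proposition~\ref{homology} and the universal coefficient theorem, three
conditions are equivalent: $\theta_*$ is an isomorphism on $H_{2nk-1}(T)$;
$\theta^*(x_{k-1}y)\neq0$; and $\theta^*(x_k)\neq0$. They hold for $k=1$. If
they hold for $k$, then $\theta^*(x_ky)=\theta^*(x_k)\theta^*(y)$ is a nonzero
multiple of $x_ky$, so they hold for $k+1$. Thus $\theta$ is a homology
equivalence of connected $H$-spaces.
\end{proof}

\section{The splitting of $\Sigma T\wedge T$ and the construction of $G$}
\label{sec:G}

In this section we prove parts (b) and (c) of Theorem~\ref{main}. Let $\SW$ be
the class of simply connected spaces of finite type which are homotopy
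equivalent to wedges of Moore spaces $P^m(d)$. The main step is the following.

\begin{theorem}
\label{split}
The spaces $\Sigma^2T$ and $\Sigma T\wedge T$ belong to $\SW$.
\end{theorem}

We precede the proof with some notation and three lemmas. Say that $H_m(V)$
is \emph{detected} if some map from $V$ to a space in $\SW$ is split injective
on $H_m$.

\begin{lemma}
\label{criterion}
A simply connected space $V$ belongs to $\SW$ in either of the following
cases:
\begin{enumerate}
\item[(i)] for each $m\geq2$, some map from a space in $\SW$ to $V$ is split
  surjective on $H_m$;
\item[(ii)] $V$ is the suspension of a finite complex, and $H_m(V)$ is detected
  for each $m\geq2$.
\end{enumerate}
In particular, $\SW$ is closed under retracts.
\end{lemma}

\begin{proof}
In both cases $H_m(V)$ is a finite $p$-group. Let $U_m\in\SW$ have this group,
in degree $m$, as its only reduced homology. Every homomorphism between the
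reduced homology of two spaces in $\SW$ is induced by a map. So we obtain
maps $U_m\to V$ in case (i), and $V\to U_m$ in case (ii), which are
isomorphisms on $H_m$. Their sum is a homology equivalence $\bigvee U_m\to V$
or $V\to\bigvee U_m$. In the second case the sum is finite and is formed with
the suspension coordinate.
\end{proof}

The space $T$ has a CW model with one cell in each of the dimensions $0$,
$2nk-1$ and $2nk$, for $k\geq1$. For $n>1$ this follows from
Proposition~\ref{homology}(i), as $T$ is simply connected. For $n=1$ the
fibration \eqref{eqA} is determined by its Euler class, and we use the circle
bundle over $J(S^2)$ with Euler class $qx_1$. The reduced cellular chain
complex is $\bigoplus_{i\geq1}C_i$, where $C_i$ has generators $a_i$ and $b_i$
of degrees $2ni-1$ and $2ni$, and $\partial b_i=d_ia_i$. Let $V_k$ be the
$2nk$-skeleton of $T$, and put
\[
  M_k=\Sigma(V_k/V_{k-1})\simeq P^{2nk+1}(d_k).
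\]
We detect even and odd degrees by different maps.

\begin{lemma}
\label{even}
If $\Sigma^2V_k$ and $\Sigma^2V_l$ belong to $\SW$, then the even degree
homology of $\Sigma V_k\wedge V_l$ is detected.
\end{lemma}

\begin{proof}
Apply the map $T\to J$ to each factor in turn and add the results, to obtain
\[
  \Sigma V_k\wedge V_l\lra(\Sigma V_k\wedge J)\vee(\Sigma J\wedge V_l).
\]
The target is in $\SW$, because $\Sigma J\simeq\bigvee_{j\geq1}S^{2nj+1}$
\cite{J}. Let $D_j$ be the summand of the cellular chains of $J$ in degree
$2nj$. The map $T\to J$ sends $a_j$ to zero and, by
Proposition~\ref{homology}(ii), sends $b_j$ to a generator of $D_j$. So,
ignoring the suspension, our map is the direct sum of chain maps
\[
  C_i\otimes C_j\lra(C_i\otimes D_j)\oplus(D_i\otimes C_j),
\]
followed by the inclusion of a summand. We need each of these to be split
injective on odd degree homology. By symmetry assume $d_i\leq d_j$. The odd
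degree homology of $C_i\otimes C_j$ is cyclic of order $d_i$, generated by
$a_i\otimes b_j+(d_j/d_i)\,b_i\otimes a_j$. It maps isomorphically onto
$H_*(C_i\otimes D_j)\cong\Z/d_i$.
\end{proof}

From now on $1=p^0$ counts as a power of $p$ when we speak of the indices
$i$, $j$ and $k$.

\begin{lemma}
\label{odd}
Let $k\geq2$, and suppose that $\Sigma V_{k-1}\wedge V_{k-1}\in\SW$.
\begin{enumerate}
\item[(i)] If $k$ is not a power of $p$, the pinch map $\Sigma V_k\to M_k$ has
  a right homotopy inverse.
\item[(ii)] Let $N$ be a finite connected complex such that
  $\Sigma V_{k-1}\wedge N$ and $M_k\wedge N$ belong to $\SW$. Then the odd
  degree homology of $\Sigma V_k\wedge N$ is detected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j$ be the largest power of $p$ which divides $k$ and is less than $k$,
and put $d=d_j$. Then $d$ also divides $d_{k-j}$. So $v^j$, $v^{k-j}$ and
$v^{k-j-1}u$ are reductions of classes in $H_*(V_{k-1};\Z/d)$. By hypothesis,
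all classes in $\tilde H_*(V_{k-1}\wedge V_{k-1};\Z/d)$ are
$\Sigma$-spherical. The Hopf construction on the multiplication of
Theorem~\ref{TisH} restricts to a map
\[
  \Sigma V_{k-1}\wedge V_{k-1}\lra\Sigma T
\]
which induces the Pontryagin product on reduced homology, up to sign. Apply
it to $v^j\otimes v^{k-j-1}u$ and $v^j\otimes v^{k-j}$. We find that
\begin{equation}
  \label{spherical}
  \text{$v^{k-1}u$ and $v^k$ are reductions of $\Sigma$-spherical classes in
  $H_*(T;\Z/d)$.}
\end{equation}
By cellular approximation, these classes come from $\Sigma$-spherical classes
of the skeleta of dimensions $2nk-1$ and $2nk$ respectively.

Suppose that $k$ is not a power of $p$. Then $d=d_k$, and \eqref{spherical}
gives a map $M_k\to\Sigma V_k$ whose degree on the top cell is prime to $p$.
Its composite with the pinch map is an equivalence, which proves (i). It
follows that $\Sigma V_k\simeq\Sigma V_{k-1}\vee M_k$, so in this case
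$\Sigma V_k\wedge N\in\SW$ and (ii) holds.

Suppose now that $k$ is a power of $p$, so $k=pj$. Then $d_i$ divides $d$ for
all $i<k$, and so $d$ annihilates $\tilde H_*(V_{k-1}\wedge N)$. Fix an odd
degree $2m+1\geq3$ and a decomposition of $\Sigma V_{k-1}\wedge N$ into Moore
spaces. The summands contributing to $H_{2m+1}$ have the form $P^{2m+2}(e)$,
where $e$ divides $d$. For such a summand put $X=S^{2m+1}\{e\}$. There are
maps
\[
  \Omega P^{2m+2}(e)\by{\alpha}X\by{\beta}\Omega P^{2m+2}(e),
\]
both of which are isomorphisms on $\pi_{2m}=H_{2m}$. Here $\alpha$ is the
James extension of the inclusion of $P^{2m+1}(e)$ in the $H$-space $X$, and
$\beta$ is the natural map from the fiber of the degree $e$ map to the loops
on its cofiber.

Take the adjoint of the projection $\Sigma V_{k-1}\wedge N\to P^{2m+2}(e)$ and
compose with $\alpha$. The resulting map $V_{k-1}\wedge N\to X$ is adjoint to
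a map $V_{k-1}\to Z$, where $Z$ is the base point component of $\Map_*(N,X)$.
By Theorem~\ref{input}(iii), $Z$ is an $H$-space with $d\cdot\pi_*(Z)=0$. By
\eqref{spherical} and Lemma~\ref{extend}, this map extends over the two
remaining cells of $V_k$. We obtain a map $V_k\wedge N\to X$. Composing with
$\beta$ and taking the adjoint gives a map
\[
  \Sigma V_k\wedge N\lra P^{2m+2}(e).
\]
On $H_{2m+1}(\Sigma V_{k-1}\wedge N)$ it agrees with the original projection
up to a unit.

The chain complex of $V_{k-1}$ is a summand in that of $V_k$, so the sequence
\[
  0\to H_{2m+1}(\Sigma V_{k-1}\wedge N)\to H_{2m+1}(\Sigma V_k\wedge N)
   \to H_{2m+1}(M_k\wedge N)\to0
\]
is exact. Add the maps just constructed, one for each summand $P^{2m+2}(e)$,
to the pinch map $\Sigma V_k\wedge N\to M_k\wedge N$. The sum is a map to the
wedge of their targets, which is in $\SW$, and it is an isomorphism on
$H_{2m+1}$.
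\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
By Lemma~\ref{criterion}(i), it is enough to show that $\Sigma^2V_k$ and
$\Sigma V_k\wedge V_k$ belong to $\SW$ for all $k$. For $k=1$ this follows
from \eqref{smash}. Assume it for $k-1$.

Apply Lemma~\ref{odd}(ii) with $N=S^1$. The reduced homology of $\Sigma^2V_k$
lies in odd degrees, so $\Sigma^2V_k\in\SW$ by Lemma~\ref{criterion}(ii).
Hence, by \eqref{smash},
\[
  M_k\wedge V_l\simeq P^{2nk-1}(d_k)\wedge\Sigma^2V_l\in\SW
  \qquad\text{for $l=k-1$ and $l=k$.}
\]
Next take $N=V_{k-1}$. Lemmas \ref{odd}(ii) and \ref{even} show that all the
homology of $\Sigma V_k\wedge V_{k-1}$ is detected, so this space is in $\SW$.
After exchanging its factors we may take $N=V_k$, and the same lemmas give
$\Sigma V_k\wedge V_k\in\SW$.
\end{proof}

We can now construct $G$. Let $W$ be the wedge of the spaces $M_k$ for which
$k$ is not a power of $p$. The right inverses in Lemma~\ref{odd}(i) define a
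map $w\colon W\to\Sigma T$, which is an isomorphism on $H_{2nk}$ for these
$k$. Let $c\colon\Sigma T\to G$ be the cofiber of $w$. Then $G$ is simply
connected, and its reduced homology is $\Z/p^{r+a}$ in degree $2np^a$, for
$a\geq0$, and zero otherwise.

\begin{proposition}
\label{SigmaT}
There is a homotopy equivalence $\Sigma T\simeq G\vee W$ under which $c$ is
the projection onto $G$.
\end{proposition}

\begin{proof}
The reduced diagonal, the map $T\to J$ and Theorem~\ref{split} give a map
\[
  \Sigma T\lra\Sigma T\wedge J\simeq\bigvee_{j\geq1}\Sigma^{2nj+1}T
  \simeq\bigvee_{i,j\geq1}P^{2n(i+j)+1}(d_i).
\]
If $k$ is not a power of $p$, let $i$ be the largest power of $p$ dividing
$k$. Then $d_i=d_k$, so the summand indexed by $(i,k-i)$ is a copy of $M_k$.
Projecting onto these summands defines $\rho\colon\Sigma T\to W$.

The coefficient of $v^i\otimes v^{k-i}$ in the diagonal of $v^k$ is
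$\binom{k}{i}$, which is prime to $p$. So $\rho w$ is nonzero on the top
mod-$p$ homology class of each $M_k$, and is therefore a homology
isomorphism. It follows that $c+\rho\colon\Sigma T\to G\vee W$ is a homology
isomorphism of simply connected spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(b)} and \textup{(c)}]
By Proposition~\ref{SigmaT}, $c$ has a right homotopy inverse $f_0$. Let
$g_0\colon T\to\Omega G$ be the adjoint of $c$. As $T$ is a connected
$H$-space, it has a Hopf fibration $T\to T*T\to\Sigma T$ \cite{DL,S}. Pull
this back along $f_0$ to obtain a fibration sequence
\[
  \Omega G\by{h}T\lra R\lra G.
\]
The join $T*T$ is $(4n-2)$-connected, and $c$ and $f_0$ are isomorphisms on
$\pi_{2n}$. So $h$ and $g_0$ are isomorphisms on $\pi_{2n-1}$, and
$\theta=hg_0$ is an equivalence by Corollary~\ref{atomic}. Put
\[
  g=g_0\circ\theta^{-1},\qquad f=\Sigma\theta\circ f_0.
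\]
Then $hg\simeq1$ and
$\tilde gf\simeq c\circ\Sigma\theta^{-1}\circ\Sigma\theta\circ f_0\simeq1$.
With Proposition~\ref{SigmaT} this proves (c), since $p^r$ divides every
$d_k$. The product of $g$ with the map $\Omega R\to\Omega G$ is an
equivalence $T\times\Omega R\to\Omega G$.

It remains to identify $R$. Pull $R\to G$ back along $\tilde g$ to obtain a
fibration $T\to Q\to\Sigma T$. Since $\tilde gf\simeq1$, the space $R$ is a
retract of $Q$. Trivializing over the two cones of $\Sigma T$ presents $Q$ as
the homotopy pushout of
\[
  T\stackrel{\pr_2}{\longleftarrow}T\times T\by{\psi}T,
\]
where $\psi$ is the clutching map. The restriction of $\psi$ to the first
factor is the restriction of the connecting map $h\circ\Omega\tilde g$ to
$T\subset\Omega\Sigma T$, namely $hg\simeq1$. Hence $(\psi,\pr_2)$ is a
self-equivalence of $T\times T$. It identifies $Q$ with the homotopy pushout
of the two projections, so $Q\simeq T*T\simeq\Sigma T\wedge T$. By
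Theorem~\ref{split} and Lemma~\ref{criterion}, $R\in\SW$. Finally,
$\tilde H_*(R)$ is a summand of $\tilde H_*(\Sigma T\wedge T)$, which is a sum
of cyclic groups of orders $\min(d_i,d_j)\geq p^r$. So every Moore space in
$R$ is a mod-$p^s$ Moore space with $s\geq r$.
\end{proof}

\end{document}
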